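\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

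\begin{document}

\title{The Gross--Kuz'min conjecture for generic $\zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gross--Kuz'min conjecture predicts that the $p$-split Iwasawa module over the cyclotomic $\zp$-extension of a number field $F$ has finite coinvariants. The same is conjectured for a generic $\zp$-extension of $F$. We prove this generic form whenever $F$ contains an imaginary quadratic field in which $p$ splits, or more generally a $p$-ordinary CM field. There is no condition on the degree or the Galois closure of $F$, and Leopoldt's conjecture is not assumed. It follows that the unramified Iwasawa module of a generic $\zp$-extension of such a field is semisimple at the trivial character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic finiteness conjectures of Iwasawa theory concerns the splitting of the primes above $p$ over a $\zp$-extension. Let $p$ be any prime, let $F$ be a number field, and let $S$ be the set of primes of $F$ above $p$. Given a $\zp$-extension $F_\infty/F$ with group $\Gamma$, let $X$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $F_\infty$. Let $X'$ be the quotient of $X$ by the decomposition groups above $p$, and set
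\[
 s(F_\infty/F)=\rank_{\zp}X_\Gamma,\qquad s'(F_\infty/F)=\rank_{\zp}X'_\Gamma .
\]
The conjecture of Gross \cite{Gross} and Kuz'min \cite{Kuzmin} is that $s'(F^{\rm cyc}/F)=0$ for the cyclotomic $\zp$-extension $F^{\rm cyc}$. It says that a certain matrix of $p$-adic logarithms of $p$-units has rank $|S|-1$.

Greenberg proved the conjecture for abelian fields \cite{Gr73a}, and Kleine proved it when $|S|\le2$ \cite{Kleine}. Maksoud \cite{Maksoud} obtained further cases, among them cubic fields and abelian extensions of imaginary quadratic fields. (A proof for CM fields is claimed in the preprint \cite{Mih}. The later literature treats that case as open, and we do not use it.) For a general number field one has only the bound
\begin{equation}\label{eq:half}
 s'(F^{\rm cyc}/F)\le (|S|-1)/2
\end{equation}
of \cite[Theorem 1.4]{Maksoud}. The factor $1/2$ comes from Waldschmidt's theorem on matrices of logarithms \cite{Wald}, as it does in the known bound for the Leopoldt defect. We show here that, for a large class of fields, the same theorem gives the full conjectured rank once $F^{\rm cyc}$ is replaced by a generic $\zp$-extension.

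\subsection{Generic $\zp$-extensions.}

Let $\widetilde F$ be the compositum of all $\zp$-extensions of $F$, and write $\cG=\Gal(\widetilde F/F)\cong\zp^d$. The $\zp$-extensions of $F$ are the $\qp$-points of a projective space of dimension $d-1$, whose $p$-adic topology is the one introduced in \cite{Gr73b}. We say that a property holds for a \emph{generic} $\zp$-extension if it holds outside a proper Zariski closed subset of this space. It then holds on an open dense set of full measure.

Jaulent and Sands \cite{JS} call $F_\infty/F$ \emph{arithmetically semisimple} if no prime in $S$ splits completely in it and $s'(F_\infty/F)=0$. They show that $X$ is then semisimple at $\gamma-1$, for $\gamma$ a generator of $\Gamma$. This can fail for particular $\zp$-extensions, even over abelian fields \cite{Kis}.

Kataoka \cite[Section 4]{Kataoka} defines $s'(F)$ as the minimum of $s'(F_\infty/F)$ over the $\zp$-extensions in which no prime of $S$ splits completely. Similarly, $s(F)$ is the minimum of $s(F_\infty/F)$ over those in which every prime of $S$ ramifies. Both minima are attained generically. The generic form of the Gross--Kuz'min conjecture, stated there, is the following.

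\begin{conjecture}\label{conj}
We have $s'(F)=0$. That is, a generic $\zp$-extension of $F$ is arithmetically semisimple.
\end{conjecture}

This follows from the Gross--Kuz'min conjecture for $F$, and so it holds in the cases listed above. Van Huele proved semisimplicity at $\gamma-1$ for generic $\zp$-extensions of abelian fields \cite{VH}. Maksoud treated all but finitely many $\zp$-extensions of an imaginary quadratic field, after an abelian base change in which $p$ splits completely \cite[Theorem 1.8]{Maksoud}. Conjecture \ref{conj} is also a hypothesis of the main theorem of \cite{Kataoka}, which derives the Iwasawa invariants of $\zp$-extensions from Greenberg's pseudo-nullity conjecture.

\subsection{Results.}

Call a prime $v\in S$ \emph{ordinary} if its restriction to some CM subfield of $F$ is not fixed by complex conjugation. Let $t(F)$ be the number of primes in $S$ that are not ordinary. Our main result, Theorem \ref{thm:main}, is that
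\begin{equation}\label{eq:main}
 s'(F)\le\max\{0,\,(t(F)-1)/2\}
\end{equation}
for every number field $F$ and every prime $p$. Thus Conjecture \ref{conj} holds whenever $t(F)\le2$.

The principal case is $t(F)=0$. This means that $F$ contains a $p$-ordinary CM field, that is, a CM field $K$ such that all primes above $p$ split in $K/K^+$. For example, Conjecture \ref{conj} holds for every number field containing $\sqrt{-1}$ and every $p\equiv1\bmod 4$. For any $p$, every number field has a quadratic extension for which the conjecture holds. To our knowledge, \eqref{eq:half} was the best bound on $s'(F)$ available for such fields in general.

We also prove that Leopoldt's conjecture implies Conjecture \ref{conj} for every CM field (Proposition \ref{prop:CM}). For arbitrary $F$, we give formulas for $s(F)$ and $s'(F)$ in terms of the ranks of inertia and decomposition groups in $\cG$ (Theorem \ref{thm:formula}).

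\subsection{Outline of the proof.}

For $B\subseteq S$, let $d(B)$ be the rank of the subgroup of $\cG$ generated by the decomposition groups at the primes in $B$. Linear algebra shows that $s'(F)=0$ if and only if
\begin{equation}\label{eq:key}
 \sum_{B\in\cP}d(B)-d\ \ge\ |\cP|-1
\end{equation}
for every partition $\cP$ of $S$. The left side is the rank of a pairing between the $p$-units of $F$ and the restrictions of characters of $\cG$ to the blocks of $\cP$. The original problem involved a single character, with transcendental coordinates. In \eqref{eq:key} we may use several characters at once, and we may choose logarithms of algebraic Hecke characters.

Suppose for illustration that the largest CM subfield of $F$ is imaginary quadratic and that $p=\fp\bar\fp$ splits in it. There are then two such characters, ramified only above $\fp$ and only above $\bar\fp$, respectively. If a block lies above just one of these two primes, one of the characters is unramified and nonzero on it. That block contributes $1$ to the rank, by finiteness of the class number. Each of the remaining $r$ blocks contributes two columns of logarithms of algebraic numbers. On replacing the logarithm by a suitable combination of valuations, we obtain a rational matrix of rank at least $2r-2$. Waldschmidt's theorem guarantees half of this, which is exactly what \eqref{eq:key} requires.

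\subsection{Remaining cases.}

We do not prove Conjecture \ref{conj} for all number fields. If $F$ has no CM subfield, then \eqref{eq:main} says no more than \eqref{eq:half}. If $F$ is a CM field with no ordinary prime, we show that $s'(F)=s'(F^+)$. Removing the splitting hypothesis would therefore require a proof of the conjecture for all totally real fields. The method also does not decide whether a given $\zp$-extension is generic, so it gives no new case of the cyclotomic conjecture.

\subsection{Organization of the paper.}

Section \ref{s:ranks} contains two general statements about ranks of matrices. In Section \ref{s:split}, we apply the first of them to Iwasawa modules and obtain the criterion \eqref{eq:key}. Section \ref{s:alg} studies the restrictions of algebraic characters to subsets of $S$. The main theorem and its consequences are proved in Section \ref{s:main}.

\section{Generic ranks and ranks of logarithms}\label{s:ranks}

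\subsection{A partition formula}\label{ss:partition}

In this subsection, $S$ is any nonempty finite set, and $H=\bigoplus_{v\in S}H_v$ is a direct sum of finite-dimensional $\qp$-vector spaces. The ring $\qp^S$ acts on $H$ componentwise. Let $e_B$ denote the idempotent attached to a subset $B$ of $S$.

Let $V\subseteq H$ be a subspace with nonzero projection to every $H_v$. Let $V^\circ$ be the nonempty Zariski open set of those $\chi\in V$ whose components $\chi_v$ are all nonzero. For $\chi\in V^\circ$ and a partition $\cP$ of $S$ into nonempty blocks, set
\[
 L_\chi=\bigoplus_{v\in S}\qp\chi_v,\qquad m(\chi)=\dim(V\cap L_\chi),\qquad
 q(\cP)=\sum_{B\in\cP}\dim e_BV-\dim V .
\]
The next result is a form of the theorem of Lov\'asz \cite{Lovasz} and Mason \cite{Mason} on Dilworth truncations. See also \cite{Li} for a geometric version. We include a short proof.

\begin{proposition}\label{prop:dilworth}
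The function $m$ attains its minimum on a nonempty Zariski open subset of $V^\circ$. This minimum equals $\max_{\cP}\,(|\cP|-q(\cP))$.
\end{proposition}

\begin{proof}
For $\chi\in V$, define $f_\chi\colon\qp^S\to H/V$ by $f_\chi(c)=c\chi$. This map depends linearly on $\chi$, and $m(\chi)=\dim\ker f_\chi$ for $\chi\in V^\circ$. The first assertion follows. In this proof, we call $\chi$ generic in $V$ if it lies in $V^\circ$ and minimizes $m$.

The image $\overline V$ of $V$ in $H/L_\chi$ has dimension $\dim V-m(\chi)$. So we must show, for generic $\chi$, that
\begin{equation}\label{eq:dil}
 \dim\overline V=\min_{\cP}\sum_{B\in\cP}(\dim e_BV-1).
\end{equation}
For any $\cP$, we have $\overline V\subseteq\bigoplus_Be_B\overline V$, and the surjection $e_BV\to e_B\overline V$ kills the nonzero vector $e_B\chi$. Hence the left side of \eqref{eq:dil} is at most the right side.

We find a partition giving equality by induction on $|S|$. Choose $\chi$ so that $e_B\chi$ is generic in $e_BV\subseteq e_BH$ for every nonempty $B\subseteq S$. This is possible because a finite intersection of nonempty Zariski open subsets of $V$ is nonempty. If $m(\chi)=1$, the trivial partition gives equality. Otherwise, there is a nonconstant $c\in\ker f_\chi$.

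We claim that $cV\subseteq V+L_\chi$. Suppose that $c\psi\notin V+L_\chi$ for some $\psi\in V$, so that $f_\psi(c)$ is not in the image of $f_\chi$. Choose $c_1,\dots,c_r$ such that the $f_\chi(c_i)$ form a basis of that image. The vectors
\[
 f_{\chi+x\psi}(c_1),\ \dots,\ f_{\chi+x\psi}(c_r),\ f_\psi(c)
\]
are independent for $x=0$, and hence for all but finitely many $x\in\qp$. Since $f_{\chi+x\psi}(c)=xf_\psi(c)$, there is an $x$ with $\chi+x\psi\in V^\circ$ and $\rank f_{\chi+x\psi}>r$. This contradicts the genericity of $\chi$, and the claim follows.

Thus $\overline V$ is stable under $c$. Let $\cP$ be the partition of $S$ into the level sets of $c$. The idempotents $e_B$ for $B\in\cP$ are polynomials in $c$, so $\overline V=\bigoplus_{B\in\cP}e_B\overline V$. Each $B$ is a proper subset of $S$, so by induction it has a partition giving equality in \eqref{eq:dil} for $e_BV$. The union of these partitions gives equality for $V$.
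\end{proof}

\subsection{Matrices of logarithms}

Let $\log\colon\qpb^\times\to\qpb$ be the $p$-adic logarithm with $\log p=0$. Then $\log x=0$ if and only if some positive power of $x$ lies in $p^{\Z}$. Let $\cL\subset\qpb$ be the $\Q$-vector space of logarithms of nonzero algebraic numbers. Our only input from transcendence theory is the following theorem \cite[Th\'eor\`eme 2.1.p]{Wald}. An exposition in this form is given in \cite{Dasgupta}.

\begin{theorem}[Waldschmidt, Masser]\label{thm:WM}
Let $M$ be an $m\times n$ matrix with entries in $\cL$ and with rank less than $mn/(m+n)$. Then there are $P\in\mathrm{GL}_m(\Q)$ and $Q\in\mathrm{GL}_n(\Q)$ such that $PMQ$ has an $m'\times n'$ block of zeros with $m'/m+n'/n>1$.
\end{theorem}

We use it through a standard consequence.

\begin{corollary}\label{cor:half}
Let $M$ be a matrix with entries in $\cL$, and let $\theta\colon\cL\to\Q$ be $\Q$-linear. Then $\rank M\ge\frac12\rank\theta(M)$, where $\theta$ is applied to each entry.
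\end{corollary}

\begin{proof}
Passing to a submatrix, we may suppose that $\theta(M)$ is invertible of size $r\ge1$. If $\rank M<r/2$, then some $PMQ$ has an $m'\times n'$ block of zeros with $m'+n'>r$. So does $\theta(PMQ)=P\theta(M)Q$, which is impossible for an invertible matrix.
\end{proof}

\section{Completely split Iwasawa modules}\label{s:split}

\subsection{The general setup}

We return to the notation of the introduction. Let $V=V_F$ be the space of continuous homomorphisms $\cG\to\qp$, which we call characters. A nonzero $\chi\in V$ cuts out a $\zp$-extension $F_\chi$ of $F$.

For $v\in S$, let $H_v$ be the space of continuous homomorphisms $F_v^\times\to\qp$, and set $H=H_F=\bigoplus_{v\in S}H_v$. Let $\chi_v\in H_v$ be the composite of $\chi$ with the local reciprocity map. Write $E=\cO_F[1/p]^\times$, and set
\[
 \langle\eta,x\rangle=\sum_{v\in S}\eta_v(x)\qquad(\eta\in H,\ x\in E).
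\]

\begin{lemma}\label{lem:cft}
The map $\chi\mapsto(\chi_v)_{v\in S}$ identifies $V$ with the annihilator of $E$ in $H$.
\end{lemma}

\begin{proof}
By class field theory, $V$ is the space of continuous homomorphisms $\mathbb{A}_F^\times/F^\times\to\qp$. All of these vanish on $U=\prod_{v\mid\infty}F_v^\times\times\prod_{v\nmid p\infty}\cO_v^\times$. The group $\mathbb{A}_F^\times/F^\times U$ contains $(\prod_{v\in S}F_v^\times)/E$ as an open subgroup of finite index. A continuous homomorphism from this subgroup to $\qp$ extends uniquely to the whole group.
\end{proof}

From now on we regard $V$ as a subspace of $H$ and use the notation of Subsection \ref{ss:partition}. Every $v\in S$ ramifies in $F^{\rm cyc}$, so $V$ has nonzero projection to every $H_v$. We have $\chi\in V^\circ$ exactly when no prime of $S$ splits completely in $F_\chi$.

Let $I_v\subseteq D_v\subseteq\cG$ be the inertia and decomposition groups at $v$. For $B\subseteq S$, set
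\[
 i(B)=\rank_{\zp}\sum_{v\in B}I_v,\qquad d(B)=\rank_{\zp}\sum_{v\in B}D_v .
\]
Then $d(B)=\dim e_BV$, and $i(B)$ is the dimension of the restriction of $e_BV$ to $\prod_{v\in B}\cO_v^\times$.

\subsection{The generic ranks of the coinvariants}

The following description is well known; compare \cite[Proposition 4.5]{Kataoka} and \cite[Section 3.1]{Maksoud}.

\begin{lemma}\label{lem:coinv}
For $\chi\in V^\circ$, we have $s'(F_\chi/F)=\dim(V\cap L_\chi)-1$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is procyclic, $X'_\Gamma=\Gal(F'/F_\chi)$, where $F'$ is the largest abelian extension of $F$ in the field cut out by $X'$. So $s'(F_\chi/F)+1$ is the dimension of the space of $\psi\in V$ that factor through $\Gal(F'/F)$. Every $\zp$-extension is unramified outside $p$. Hence $\psi$ factors in this way if and only if it vanishes on $D_v\cap\ker\chi$ for all $v\in S$. This says that $\psi_v\in\qp\chi_v$ for all $v\in S$.
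\end{proof}

\begin{theorem}\label{thm:formula}
For a generic $\zp$-extension $F_\infty$ of $F$, we have $s'(F_\infty/F)=s'(F)$ and $s(F_\infty/F)=s(F)$. With $\cP$ running over the partitions of $S$,
\begin{align}
 s'(F)&=\max_{\cP}\,\bigl(|\cP|-1-q(\cP)\bigr)=d-1-\min_{\cP}\sum_{B\in\cP}(d(B)-1),\label{eq:sprime}\\
 s(F)&=d-1-\min_{\cP}\sum_{B\in\cP}(i(B)-1).\label{eq:s}
\end{align}
\end{theorem}

\begin{proof}
For $s'$, combine Lemma \ref{lem:coinv} with Proposition \ref{prop:dilworth}. For $s$, replace $H_v$ by the space of continuous homomorphisms $\cO_v^\times\to\qp$. The space $V$ still injects into the direct sum, because the class number is finite. The proof of Lemma \ref{lem:coinv} then applies with $X$ and $I_v$ in place of $X'$ and $D_v$.
\end{proof}

\section{Algebraic characters}\label{s:alg}

A compositum of CM fields is CM. So if $F$ has a CM subfield, it has a largest one, which we denote by $K$. A prime of $S$ is then ordinary if and only if the prime $u$ of $K$ below it satisfies $u\ne\bar u$. Throughout this section, $k$ denotes either $\Q$ or $K$, and a bar denotes complex conjugation on $k$. We write $S_k$ for the set of primes of $k$ above $p$. For $B\subseteq S$, we write $B_k\subseteq S_k$ for the set of primes below those in $B$.

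\subsection{Construction}

Let $h$ be the class number of $F$. For each $v\in S$, choose a generator $\pi_v$ of $v^h$. The letters $\sigma$ and $\tau$ denote embeddings into $\qpb$ of $F$ and of $k$, respectively. We write $\sigma\mid v$ if $\sigma$ induces the prime $v$, in which case we extend $\sigma$ to $F_v$. We write $\sigma\mid B$ if $\sigma\mid v$ for some $v\in B$, and we use the same notation for $\tau$. Set $\bar\tau(x)=\tau(\bar x)$.

A \emph{weight} for $k$ is a $\Q$-valued function $a$ on the embeddings $\tau$ such that $a(\tau)+a(\bar\tau)$ is independent of $\tau$. Set $a(\sigma)=a(\sigma|_k)$, and for $x\in F^\times$ let
\[
 \ell_a(x)=\sum_\sigma a(\sigma)\log\sigma(x)=\sum_\tau a(\tau)\log\tau(N_{F/k}x).
\]
If $\varepsilon$ is a unit of $k$, then $\varepsilon/\bar\varepsilon$ is a root of unity. Hence $\sum_\tau a(\tau)\log\tau(\varepsilon)$ is a multiple of $\log N_{k/\Q}\varepsilon=0$, and so $\ell_a$ vanishes on $\cO_F^\times$.

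Define $\chi^a\in H\otimes_{\qp}\qpb$ by
\begin{equation}\label{eq:chia}
 \chi^a_v(x)=\sum_{\sigma\mid v}a(\sigma)\log\sigma(x)-\frac{\ord_v(x)}{h}\,\ell_a(\pi_v)\qquad(x\in F_v^\times).
\end{equation}
It pairs to zero with $\cO_F^\times$ and with each $\pi_w$, and these generate a subgroup of finite index in $E$. By Lemma \ref{lem:cft}, we have $\chi^a\in V\otimes\qpb$. Up to scalars, the $\chi^a$ are the logarithms of the $p$-adic characters attached to algebraic Hecke characters \cite{Weil}. For $B\subseteq S$ with indicator function $1_B$, and for $w\in S$, we have
\begin{equation}\label{eq:entry}
 \langle e_B\chi^a,\pi_w\rangle=\sum_{\sigma\mid B}a(\sigma)\log\sigma(\pi_w)-1_B(w)\,\ell_a(\pi_w)\ \in\ \cL .
\end{equation}

\subsection{Inertial sets of primes}

\begin{definition}
A nonempty subset $B$ of $S$ is \emph{inertial} if $i(B)=d(B)$. Equivalently, $e_BV$ contains no nonzero element of the form $\sum_{v\in B}b_v\ord_v$.
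\end{definition}

The second condition is unchanged by extending scalars to $\qpb$. Algebraic characters force an inertial set to meet many primes of $K$.

\begin{lemma}\label{lem:inertial}
Suppose that $B$ is inertial and contains an ordinary prime.
\begin{itemize}
\item[(a)] For every $u\in S_K$, at least one of $u$ and $\bar u$ lies in $B_K$.
\item[(b)] For some $u\in S_K$, both $u$ and $\bar u$ lie in $B_K$. Here $u=\bar u$ is allowed.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\in B$ be ordinary, lying above $u_0\ne\bar u_0$. The element $\alpha=N_{F/K}\pi_v$ generates a positive power of $u_0$. Let $a$ be a weight for $K$ such that $a(\tau)=0$ for all $\tau\mid B_K$. By \eqref{eq:chia}, every component of $e_B\chi^a$ is a multiple of a valuation. Since $B$ is inertial, $e_B\chi^a=0$. In particular,
\begin{equation}\label{eq:vanish}
 \sum_\tau a(\tau)\log\tau(\alpha)=\ell_a(\pi_v)=0 .
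\end{equation}

Suppose that (a) fails for $u$. Choose $\tau\mid u$, and let $a$ take the value $1$ at $\tau$, the value $-1$ at $\bar\tau$, and the value $0$ elsewhere. By \eqref{eq:vanish}, a positive power of $\alpha/\bar\alpha$ lies in $p^{\Z}$. This is impossible, since $\alpha/\bar\alpha$ has positive valuation at $u_0$ and negative valuation at $\bar u_0$.

Suppose that (b) fails. By (a), exactly one member of each pair $\{\tau,\bar\tau\}$ induces a prime in $B_K$. We therefore obtain a weight by setting $a(\tau)=0$ if $\tau\mid B_K$ and $a(\tau)=1$ otherwise. The number $\beta=\prod_{a(\tau)=1}\tau(\alpha)$ is a unit of $\qpb$, because $u_0\in B_K$. By \eqref{eq:vanish}, it is a root of unity. On the other hand, the $\tau$ with $a(\tau)=1$ form a CM type, so $|\beta|^2=N_{K/\Q}\alpha>1$ in every complex embedding. This is a contradiction.
\end{proof}

\subsection{A rank estimate}

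Let $\cA_k$ be the space of weights $a$ for $k$ such that $a(\tau)$ depends only on the prime induced by $\tau$. We view it as the space of functions $a\colon S_k\to\Q$ for which $a(u)+a(\bar u)$ is constant.

Let $\cP_1$ be a family of pairwise disjoint nonempty subsets of $S$. Let $M_k(\cP_1)$ be the matrix with entries $\langle e_B\chi^a,\pi_w\rangle$. Its rows are indexed by the primes $w$ in the union of the members of $\cP_1$. Its columns are indexed by the pairs $(B,a)$, with $B\in\cP_1$ and $a$ in a fixed basis of $\cA_k$.

\begin{proposition}\label{prop:rank}
Suppose, for every $B\in\cP_1$, that no nonzero element of $\cA_k$ vanishes on $B_k$. Then
\[
 \rank M_k(\cP_1)\ \ge\ \tfrac12\bigl(|\cP_1|\dim\cA_k-|S_k|\bigr).
\]
\end{proposition}

\begin{proof}
Let $N$ and $N_0$ be the subfields of $\qpb$ generated by all the $\sigma(F)$ and by all the $\tau(k)$, respectively. Both are Galois over $\Q$. Set $\Delta=\Gal(N/N_0)$ and $n=[F:k]$.

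We first check that $\Delta$ permutes transitively the $n$ embeddings $\sigma$ extending a given $\tau$. This is clear if $k=\Q$. If $k=K$, then $N_0$ is a CM field. Its subfield $\sigma(F)\cap N_0$ contains $\tau(K)$, so it is CM as well, and it equals $\tau(K)$ by the maximality of $K$. Since $N_0/\tau(K)$ is Galois, the orbit of $\sigma$ has $[\sigma(F)N_0:N_0]=n$ elements.

Let $\val$ be the valuation of $\qpb$, and define $\nu\colon N^\times\to\Q$ by
\[
 \nu(x)=\val(x)-\frac1{|\Delta|}\sum_{\delta\in\Delta}\val(\delta x).
\]
This homomorphism vanishes on $N_0^\times$. In particular it vanishes at $p$, and hence on the kernel of $\log$. So there is a $\Q$-linear map $\theta\colon\cL\to\Q$ with $\theta(\log x)=\nu(x)$ for all $x\in N^\times$. We compute $\theta$ on the entries \eqref{eq:entry}.

The term $\ell_a(\pi_w)$ is a rational combination of logarithms of elements of $N_0$, so $\theta$ kills it. Let $u$ be the prime of $k$ below $w$. For $v\mid u$, set $n_v=[F_v:k_u]$. Each $\tau\mid u$ has exactly $n_v$ extensions $\sigma\mid v$. The number $\val(\sigma(\pi_w))$ equals a constant $b_w>0$ if $\sigma\mid w$, and it is zero otherwise. By the transitivity just proved,
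\[
 \nu(\sigma(\pi_w))=
 \begin{cases}
 b_w(1-n_w/n)&\text{if }\sigma\mid w,\\
 -b_wn_w/n&\text{if $\sigma|_k$ induces $u$ and }\sigma\nmid w,\\
 0&\text{otherwise.}
 \end{cases}
\]
Summing over $\sigma\mid B$, we obtain
\begin{equation}\label{eq:theta}
 \theta(\langle e_B\chi^a,\pi_w\rangle)=c_w\,a(u)\,\bigl(1_B(w)-\rho(B,u)\bigr),
\end{equation}
where $c_w=[k_u:\qp]\,n_wb_w>0$ and $\rho(B,u)=\frac1n\sum_{v\in B,\ v\mid u}n_v$.

View $\theta(M_k(\cP_1))$ as a linear map on tuples $(a_B)_{B\in\cP_1}$ of elements of $\cA_k$. To such a tuple, attach the function $z\in\Q^{S_k}$ given by
\[
 z(u)=\sum_{B\in\cP_1}\rho(B,u)\,a_B(u).
\]
By \eqref{eq:theta}, the tuple lies in the kernel if and only if $a_B(u)=z(u)$ for all $B\in\cP_1$ and all $u\in B_k$. If in addition $z=0$, our hypothesis gives $a_B=0$ for all $B$. So the kernel embeds in $\Q^{S_k}$, and
\[
 \rank\theta(M_k(\cP_1))\ge|\cP_1|\dim\cA_k-|S_k| .
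\]
The proposition now follows from Corollary \ref{cor:half}.
\end{proof}

\section{Generic arithmetic semisimplicity}\label{s:main}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every number field $F$ and every prime $p$, we have
\[
 s'(F)\le\max\{0,\,(t(F)-1)/2\}.
\]
In particular, a generic $\zp$-extension of $F$ is arithmetically semisimple if $t(F)\le2$. This is the case if $F$ contains a $p$-ordinary CM field.
\end{theorem}

We need two more lemmas. Given a partition $\cP$ of $S$, let $\cP_1$ be the set of its inertial blocks, and let $\cP_0$ be the set of the other blocks. For each $B\in\cP_0$, fix a nonzero element $\eta^B\in e_BV$ that is a linear combination of valuations.

\begin{lemma}\label{lem:triangular}
We have $q(\cP)\ge|\cP_0|+\rank M_k(\cP_1)$ for $k=\Q$, and also for $k=K$ if $F$ has a CM subfield.
\end{lemma}

\begin{proof}
The space $W=\bigoplus_{B\in\cP}e_BV$ contains $V$ with codimension $q(\cP)$. By Lemma \ref{lem:cft}, $q(\cP)$ is therefore the rank of the pairing between $W$ and $E$. We may compute this rank over $\qpb$.

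Pair the elements $\eta^B$ for $B\in\cP_0$, and the elements $e_B\chi^a$ for $B\in\cP_1$, with all the $\pi_w$ for $w\in S$. The column of $\eta^B$ is nonzero and is supported on the rows $w\in B$. The resulting matrix is thus block triangular. One diagonal block has rank $|\cP_0|$, and the other is $M_k(\cP_1)$.
\end{proof}

\begin{lemma}\label{lem:count}
If $t(F)>0$, then every inertial set contains a prime that is not ordinary.
\end{lemma}

\begin{proof}
We may suppose that the inertial set $B$ contains an ordinary prime, so that $K$ exists. As $t(F)>0$, there is a prime $u\in S_K$ with $u=\bar u$. Lemma \ref{lem:inertial}(a) shows that $u\in B_K$, and no prime above $u$ is ordinary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cP$ be a partition of $S$, and set $r=|\cP_1|$. By \eqref{eq:sprime}, it is enough to bound $|\cP|-1-q(\cP)$. Lemma \ref{lem:triangular} gives
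\begin{equation}\label{eq:final}
 |\cP|-1-q(\cP)\le r-1-\rank M_k(\cP_1).
\end{equation}
The right side is at most $0$ if $r\le1$, so suppose that $r\ge2$.

If $t(F)=0$, we take $k=K$. The set $S_K$ consists of $g\ge1$ pairs $\{u,\bar u\}$ of distinct primes, and $\dim\cA_K=g+1$. Let $B\in\cP_1$, and suppose that $a\in\cA_K$ vanishes on $B_K$. By Lemma \ref{lem:inertial}(b), the constant $a(u)+a(\bar u)$ is zero. Lemma \ref{lem:inertial}(a) then gives $a=0$. So Proposition \ref{prop:rank} applies, and
\[
 \rank M_K(\cP_1)\ \ge\ \frac{(g+1)r-2g}{2}\ =\ r-1+\frac{(g-1)(r-2)}{2}\ \ge\ r-1 .
\]
Hence the right side of \eqref{eq:final} is at most $0$.

If $t(F)>0$, we take $k=\Q$. Here $\cA_\Q=\Q$ and $|S_\Q|=1$, so Proposition \ref{prop:rank} gives $\rank M_\Q(\cP_1)\ge(r-1)/2$. By Lemma \ref{lem:count}, we have $r\le t(F)$. Hence the right side of \eqref{eq:final} is at most $(t(F)-1)/2$.

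This proves the bound. The remaining assertions follow from Theorem \ref{thm:formula} and the fact that $s'(F)$ is an integer.
\end{proof}

\subsection{The CM setting}

For a CM field, the primes that are not ordinary are governed by the maximal totally real subfield.

\begin{proposition}\label{prop:CM}
Let $F$ be a CM field.
\begin{itemize}
\item[(a)] The number $s'(F)$ is at most the Leopoldt defect $\delta$ of $F^+$ at $p$. In particular, Leopoldt's conjecture for $F^+$ implies Conjecture \ref{conj} for $F$.
\item[(b)] If no prime above $p$ splits in $F/F^+$, then $s'(F)=s'(F^+)$.
\end{itemize}
\end{proposition}

\begin{proof}
Restriction from $(F\otimes\qp)^\times$ to $(F^+\otimes\qp)^\times$ defines a surjection $H_F\to H_{F^+}$, which we write as $\eta\mapsto\eta^+$. By Lemma \ref{lem:cft}, it carries $V_F$ into $V_{F^+}$, a space of dimension $1+\delta$.

For (a), we may suppose that $t(F)>0$, by Theorem \ref{thm:main}. By \eqref{eq:final}, we need only consider partitions with $|\cP_1|\ge2$. Since $K=F$, Lemma \ref{lem:inertial}(a) shows that an inertial block containing an ordinary prime contains all the primes that are not ordinary. By Lemma \ref{lem:count}, it would be the only inertial block. So no inertial block contains an ordinary prime.

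Let $\chi^1\in V_F$ be the character attached to the constant weight $1$, so that $\chi^1_v=\log\circ N_{F_v/\qp}$. Let $Y$ be the span of the $\eta^B$ for $B\in\cP_0$ and the $e_B\chi^1$ for $B\in\cP_1$. These elements have disjoint supports, so $\dim Y=|\cP|$.

Suppose that $\eta\in Y\cap V_F$ and $\eta^+=0$. Let $v\in B\in\cP_1$. Then $v$ is the only prime of $F$ above its restriction to $F^+$, and $\chi^1_v$ is nonzero on $\qp^\times$. So the coefficient of $e_B\chi^1$ in $\eta$ is zero. Thus $\eta$ is an everywhere unramified character, and $\eta=0$. It follows that $\dim(Y\cap V_F)\le1+\delta$, and so $q(\cP)\ge|\cP|-1-\delta$. Now apply \eqref{eq:sprime}.

For (b), identify $S$ with the set of primes of $F^+$ above $p$. If $x\in E$, then $x/\bar x$ is a unit of absolute value $1$ in every complex embedding, and hence a root of unity. So $2\langle\eta,x\rangle=\langle\eta^+,x\bar x\rangle$ for all $\eta\in H_F$. By Lemma \ref{lem:cft}, $V_F$ is the full inverse image of $V_{F^+}$. The map $\eta\mapsto\eta^+$ commutes with every $e_B$, so $\bigoplus_Be_BV_F$ is likewise the full inverse image of $\bigoplus_Be_BV_{F^+}$. Hence $q(\cP)$ is the same for $F$ and $F^+$, and \eqref{eq:sprime} gives the result.
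\end{proof}

\subsection{Consequences for Iwasawa modules}

In this subsection, we suppose that $t(F)\le2$. We let $\gamma$ denote a topological generator of $\Gamma$.

\begin{corollary}
A generic $\zp$-extension $F_\infty$ of $F$ has the following properties.
\begin{itemize}
\item[(a)] No elementary divisor of $X$ is divisible by $(\gamma-1)^2$. The exact power of $\gamma-1$ dividing the characteristic ideal of $X$ is the number $s(F)$ given by \eqref{eq:s}.
\item[(b)] No other $\zp$-extension of $F$ has the same completions as $F_\infty$ at all primes above $p$.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion of (a) holds for every arithmetically semisimple $\zp$-extension \cite[Proposition 6]{JS}. It implies that the power in question is $\rank X_\Gamma$, which is generically $s(F)$. For (b), write $F_\infty=F_\chi$. If $F_\psi$ has the same completions, then $\psi\in V\cap L_\chi$. This space is $\qp\chi$, by Lemma \ref{lem:coinv} and Theorem \ref{thm:main}.
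\end{proof}

\begin{corollary}
Suppose that each prime of $S$ has only one prime of $F^{\rm cyc}$ above it, as is the case if $p$ is unramified in $F$. For every $n\ge1$, there is a $\zp$-extension $F_\infty/F$ with the same $n$th layer as $F^{\rm cyc}$ such that $X'/(\gamma^{p^m}-1)X'$ is finite for all $m\ge0$.
\end{corollary}

\begin{proof}
The $\zp$-extensions with a given $n$th layer form an open set in the $p$-adic topology. By Theorem \ref{thm:main}, there is an arithmetically semisimple $F_\chi$ with the same $n$th layer as $F^{\rm cyc}$. No prime of $S$ splits in its first layer, and so none splits in any layer $F_m$.

Let $\chi'$ be the restriction of $\chi$ to $F_m$, and let $\psi'\in V_{F_m}\cap L_{\chi'}$. The group $\Gal(F_m/F)$ fixes $\chi'$ and each prime above $p$. It therefore acts trivially on $L_{\chi'}$, and $\psi'$ is the restriction of some $\psi\in V_F$. For each $v\in S$, the character $\psi$ agrees with a multiple of $\chi$ on an open subgroup of $D_v$, and hence on $D_v$. So $\psi\in V_F\cap L_\chi=\qp\chi$. Lemma \ref{lem:coinv}, applied over $F_m$, gives $s'(F_\chi/F_m)=0$.
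\end{proof}

Finally, we can remove the hypothesis $s'(F)=0$ from Kataoka's theorem for these fields. Greenberg has conjectured that the unramified Iwasawa module over $\widetilde F$ is pseudo-null over $\zp[[\cG]]$ \cite[Conjecture 3.5]{Gr01}.

\begin{corollary}
Suppose that Greenberg's conjecture holds for $F$ and $p$. Outside a closed set of measure zero, every $\zp$-extension of $F$ in which no prime of $S$ splits has
\[
 \mu=0,\qquad\lambda=d-1-\min_{\cP}\sum_{B\in\cP}(i(B)-1),
\]
and its module $X'$ is finite.
\end{corollary}

\begin{proof}
Kataoka proves that $\mu=0$ and $\lambda=s(F)$ for these $\zp$-extensions, outside a closed set of measure zero, assuming Greenberg's conjecture and that $s'(F)=0$ \cite[Theorem 5.3]{Kataoka}. Theorem \ref{thm:main} supplies the second assumption, and \eqref{eq:s} gives the value of $s(F)$.

After enlarging the exceptional set, we may suppose that $\rank X_\Gamma=s(F)$ and that $X'_\Gamma$ is finite. Then $X$ is finitely generated over $\zp$, and $\Gamma$ acts trivially on $X\otimes_{\zp}\qp$. The same holds for its quotient $X'$, which is therefore finite.
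\end{proof}

\end{document}
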